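\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\rn}{\mathrm n}
\newcommand{\rt}{\mathrm t}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

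\begin{document}
\title[The friction threshold in plane Hertzian contact]{The friction threshold for continuous quasistatic evolutions in plane Hertzian contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasistatic Signorini problem with local Coulomb friction is studied for a plane elastic body that meets a convex obstacle within a segment of length $2\ell$. Let $\mu_*(\ell)$ be the friction level up to which every absolutely continuous loading admits an absolutely continuous evolution. The limit of $\mu_*(\ell)/\log(1/\ell)$ as $\ell\downarrow0$ is computed in terms of Poisson's ratio and of one entry of the Green matrix. It is always positive, and it is infinite for symmetric bodies. In particular, evolutions without jumps exist for every bounded measurable friction coefficient once the contact zone is short enough.
\end{abstract}
\maketitle

\section{Introduction}
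This paper deals with the slow evolution of a linearly elastic body in frictional contact with a rigid obstacle. We determine how large the friction coefficient may be, on a short contact zone, before evolutions are forced to jump. We start by describing the model.

The body occupies a domain $\Omega\subset\R^2$ that coincides with the upper half-plane near the origin, and it may touch the obstacle on $I=[-\ell,\ell]$. We call $P$ and $Q$ the vertical and horizontal tractions exerted by the obstacle, $w$ the gap, and $v$ the relative horizontal displacement. For a fixed obstacle with initial gap $g$, one has $w=g+u_2$ and $v=u_1$, where $u$ is the displacement. The system comprises
\begin{subequations}\label{model}
\begin{itemize}
\item[-] the equilibrium equation
\begin{equation}\label{equil}
-\operatorname{div}(\mathbb C\,\mathrm E(u))=f\quad\text{in }\Omega\times(0,T),
\end{equation}
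with prescribed displacements or tractions on $\partial\Omega\setminus I$;
\item[-] the Signorini conditions
\begin{equation}\label{sign}
w\ge0,\qquad P\ge0,\qquad Pw=0\quad\text{on }I\times(0,T);
\end{equation}
\item[-] Coulomb's law, with a friction coefficient $\mu=\mu(x)\ge0$,
\begin{equation}\label{coul}
|Q|\le\mu P,\qquad Q\dot v+\mu P|\dot v|=0\quad\text{on }I\times(0,T).
\end{equation}
\end{itemize}
\end{subequations}
This is a rate-independent system whose dissipation depends on the unknown pressure $P$.

Its analysis goes back to \cite{DL}. The time-incremental problem was solved for small friction in \cite{NJH,EJ} and, in plane isotropic elasticity, for arbitrary friction in \cite{BI1}. For the half-plane, the static flat punch and steady sliding are treated in \cite{BJ} and \cite{BI0}, respectively. The evolution problem \eqref{model} was solved for small friction in \cite{And,RC}. The best result known to us is due to Ballard and Iurlano \cite{BI2}, who construct absolutely continuous evolutions for general plane bodies under one upper bound on $\mu$.

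Some bound is to be expected, since for large friction even a particle attached to springs may have to jump \cite{Kla}. In \cite{BI2} such jumps are interpreted as the onset of friction-induced vibrations, and the bound found there is proposed as the optimal one on the evidence of a model with two degrees of freedom. This raises the question of where the threshold lies for a continuum. We answer it in the Hertzian regime, namely for a convex gap and a contact zone that is short compared with the body.

\subsection*{The maximum principle approach}
We shall bound the total variation of time-discrete solutions by subtracting consecutive incremental problems, as in \cite{And}. The bound will be uniform with respect to a vanishing elastic regularization of the friction law, like the bounds obtained in \cite{CR} for vanishing plastic hardening. The usual way to such an estimate is to absorb the friction term into the elastic energy. These two quantities scale alike under dilations, so we need a different argument to profit from a short contact zone.

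To each increment we attach a subharmonic function $H$, which is quadratic in the complex potentials. The contact conditions prevent $H$ from having a local maximum, whatever the size of $\mu$. This reduces the estimate of the increment to that of its resultant force. The resultant is controlled in turn by the two edges of the contact zone. An edge can transmit a concentrated shear force, and we find the exact bound for this force in terms of the normal one.

\subsection*{Our results}
Let $\nu$ be Poisson's ratio near $I$ and $\beta=\frac{1-2\nu}{2(1-\nu)}$. Let $\chi$ be the regular part of the vertical displacement produced at the origin by a unit horizontal force applied there, in the units of Section~\ref{s:setup}. We set
\begin{equation}\label{Lstar}
\Lambda_*:=\frac1{\pi\,(|\chi|-\beta/2)^+}\in(0,+\infty].
\end{equation}
We shall prove the following for sufficiently small $\ell$.
\begin{enumerate}
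\item If $\Lambda<\Lambda_*$ and $\mu$ is measurable with $\mu\le\Lambda\log(1/\ell)$, then \eqref{model} has an absolutely continuous solution for every absolutely continuous loading that keeps the gap convex (Theorem~\ref{t:ex}). The tractions and the slip rate are functions, and Coulomb's law holds almost everywhere.
\item If $\Lambda>\Lambda_*$ and $\mu\ge\Lambda\log(1/\ell)$, there are data of the same kind with no such solution (Theorem~\ref{t:non}).
\end{enumerate}
Hence the supremum $\mu_*(\ell)$ of the bounds on $\mu$ that guarantee solvability satisfies
\[
\lim_{\ell\downarrow0}\frac{\mu_*(\ell)}{\log(1/\ell)}=\Lambda_* .
\]
The criterion of \cite{Kla}, applied to a particle with normal compliance $\frac1\pi\log(1/\ell)$ and cross compliance $\chi$, would give $1/(\pi|\chi|)$. The correction $\beta/2$ is thus an effect of the continuum. As a consequence of (1), the Hertz problem is solvable for \emph{every} bounded friction coefficient under loads of small amplitude and arbitrary variation (Corollary~\ref{c:hertz}).

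The flat face, the isotropy near $I$ and the convexity of the gap are essential to our proofs. Absolute continuity is obtained for the traces, in every $L^q(I)$ with $q<\infty$, while $u$ is only shown to be continuous with values in $H^1(\Omega)$. We do not address uniqueness, nor evolutions with jumps above the threshold.

\smallskip\noindent\textbf{Plan of the paper.} Section~\ref{s:setup} contains the assumptions and the notion of solution, and Section~\ref{s:disc} the discrete scheme. The function $H$ is introduced in Section~\ref{s:inc} and leads to the a priori estimates of Section~\ref{s:est}. Statements (1) and (2) are proved in Sections~\ref{s:ex} and~\ref{s:non}. The Appendix collects two lemmas on harmonic functions.

\section{Setup for the contact problem}\label{s:setup}

\begin{notation}
We write $z=x+iy$. The disc $B_r$ is open and centered at $0$. The upper half-disc $B_r^+(x_0)$ is closed, its \emph{arc} is the curved part of its boundary, and $B_r^+:=B_r^+(0)$. Positive and negative parts are denoted by $f^\pm\ge0$. The space $\cA$ consists of the bounded holomorphic functions on $B_3$ that are real on the real axis, with the supremum norm. For compactly supported $f\in L^p(\R)$, $p>1$, we set
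\[
F_f(z):=-\frac1\pi\int f(s)\log(-i(z-s))\dd s,\qquad \cL f:=-\frac1\pi\log|\cdot|*f,\qquad \cI f:=\frac12\sgn*f,
\]
so that $F_f=\cL f+i\,\cI f$ on $\R$. The resultant of $\Sigma=(P,Q)$ is $\sT=(\sP,\sQ):=\int\Sigma\dd x$. The letters $c,C$ stand for positive constants that may change from line to line. For the classical theory of Hardy spaces we refer to \cite{Gar}.
\end{notation}

\subsection{Assumptions and preliminary results}
\noindent\textbf{The body.} The domain $\Omega$ is bounded and Lipschitz, and it is clamped on a boundary portion of positive length. The tensor $\mathbb C$ is symmetric, bounded and coercive. In a suitable unit of length, $\Omega\cap B_8=B_8\cap\{y>0\}$. This set is unloaded, does not meet the clamped portion, and is filled with a homogeneous isotropic material in plane strain with $-1<\nu<\frac12$. Thus $0<\beta<1$. The unit of stress is chosen so that the shear modulus there equals $1-\nu$. The loads are of class $W^{1,1}$ in time, with values in the dual of the energy space.

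\smallskip\noindent\textbf{The obstacle.} It may undergo a prescribed infinitesimal rigid motion of class $W^{1,1}$. It may also be mounted on springs, which let it translate by $-K_0\sT$ for a symmetric matrix $K_0\ge0$.

\begin{lemma}\label{l:green}
There are $K\in C^1([-1,1];\cA^{2\times2})$, independent of $\ell$ and of the loads, and $U\in W^{1,1}(0,T;\cA^2)$ such that
\begin{equation}\label{rep}
w=g+\cL P+\beta\,\cI Q+A_\rn,\qquad v=\cL Q-\beta\,\cI P+A_\rt,\qquad (A_\rn,A_\rt):=U(t)+\int K(\cdot,s)\Sigma(s)\dd s.
\end{equation}
\end{lemma}
\begin{proof}
The terms with $\cL$ and $\cI$ are the traces of Flamant's solution \cite[Ch.~2]{Joh}. Multiply Flamant's solution for a force at $s$ by a cut-off function equal to $1$ on $B_6$ and supported in $B_7$. The Green matrix differs from this product by the response to a load that vanishes in $B_6$ and depends smoothly on $s$. The response to any load vanishing in $B_6$ is traction free on $(-6,6)$. Up to constants, its trace there is that of the first Kolosov--Muskhelishvili potential, which continues holomorphically to $B_6$ \cite{Mus1}. The resulting map into $\cA^2$ is bounded by the closed graph theorem. Finally, the springs add $K_0$ to $K$, and the rigid motion adds an affine function to $U$.
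\end{proof}

We abbreviate \eqref{rep} as $(w,v)=(g,0)+U(t)+\cG\Sigma$. The operator $\cG=(\cG_\rn,\cG_\rt)$ is symmetric, and $\cE:=\frac12\int\Sigma\cdot\cG\Sigma\ge0$ is the energy stored in the body and in the springs by the contact forces. The constant in \eqref{Lstar} is
\[
\chi:=K_{\rn\rt}(0,0).
\]
It vanishes if the system is symmetric under $x\mapsto-x$, and it takes all real values as $K_0$ varies.

\smallskip\noindent\textbf{The gap and the initial data.} We shall require that $0\le\mu\in L^\infty(I)$ and
\begin{subequations}\label{data}
\begin{equation}
g\in C^{1,1}(I),\qquad g+U_\rn(t)\ \text{is convex on $I$ for all }t\in[0,T].
\end{equation}
The initial traction $(P^0,Q^0)$ belongs to $L^p(I;\R^2)$ for some $p>1$. It satisfies \eqref{sign} together with its gap $w^0$, and
\begin{equation}
w^0(\pm\ell)>0,\qquad Q^0=\gamma^0P^0\quad\text{with $\gamma^0$ Lipschitz and }|\gamma^0|\le\mu.
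\end{equation}
\end{subequations}
This includes a body that is initially out of contact. At later times the contact may reach $\pm\ell$, as it does for a flat punch.

\begin{definition}\label{d:sol}
An \emph{absolutely continuous solution} of \eqref{model} is a weakly continuous map $\Sigma\colon[0,T]\to L^p(I;\R^2)$, for some $1<p<\infty$, such that $\Sigma(0)=(P^0,Q^0)$, the pair $(w,v)$ from \eqref{rep} belongs to $W^{1,1}(0,T;L^{p'}(I;\R^2))$, and \eqref{sign}--\eqref{coul} hold almost everywhere.
\end{definition}

By weak continuity, \eqref{sign} and $|Q|\le\mu P$ then hold at all times. Moreover $u\in C([0,T];H^1(\Omega;\R^2))$, because $L^p(I)$ embeds compactly into $H^{-1/2}$.

\begin{lemma}\label{l:energy}
Along every absolutely continuous solution $\cE$ is absolutely continuous, and
\[
\dot\cE+\int_I\mu P|\dot v|\dd x=-\int_I\Sigma\cdot\dot U\dd x\quad\text{a.e.\ in }(0,T).
\]
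\end{lemma}
\begin{proof}
By symmetry, $2\cE(t)-2\cE(s)=\int(\Sigma(t)+\Sigma(s))\cdot(\cG\Sigma(t)-\cG\Sigma(s))$. Hence $\dot\cE=\int(P\dot w+Q\dot v-\Sigma\cdot\dot U)$. It remains to use \eqref{coul} and the fact that $\dot w=0$ a.e.\ on $\{w=0\}$.
\end{proof}

\section{Time discretization}\label{s:disc}
Up to the end of Section~\ref{s:ex} we fix $0<\Lambda<\Lambda_*$ and set
\[
\bar\mu:=\Lambda\log(1/\ell),\qquad\lambda:=\beta\bar\mu,\qquad k:=1-\beta^2.
\]
We suppose that $\mu\le\bar\mu$ and that $\ell$ is small in terms of $\beta$, $K$, $\Lambda$; in particular $\lambda\ge1$. By rate independence we may take $t+\int_0^t\|\dot U\|$ as the new time, so that $U$ is $1$-Lipschitz.

The discrete problems will be posed on $J:=[-2\ell,2\ell]$. Given a small time step $\tau$, we extend $g$ by its tangents at $\pm\ell$ and put $g_\tau:=g+\tau^{-1}\operatorname{dist}(\cdot,I)^2$. Then $g_\tau+U_\rn(t)$ is convex on $J$. We extend $\gamma^0$ by constants and choose Lipschitz functions $\mu_\tau$ with $|\gamma^0|\le\mu_\tau\le\bar\mu$ on $J$ and $\mu_\tau\to\mu$ a.e.\ in $I$.

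The condition $\Lambda<\Lambda_*$ first enters through the following bound.

\begin{lemma}\label{l:edge}
Let $\Sigma\in L^p$, $p>1$, be supported in $[a,b]\subset J$, with $|Q|\le\bar\mu P$. Then
\[
\max\{\cG_\rn\Sigma(a),\cG_\rn\Sigma(b)\}\ge c(1+\bar\mu)\sP,\qquad c=c(\beta,K,\Lambda).
\]
\end{lemma}
\begin{proof}
We have $\cI Q(b)=-\cI Q(a)=\sQ/2$, and the contribution of $K$ is $\chi\sQ+O((1+\bar\mu\ell)\sP)$. So the maximum is at least $\sP\,[\frac1\pi\log\frac1{4\ell}-\bar\mu(|\chi|-\frac\beta2)^+-C]$.
\end{proof}

An \emph{equilibrium} at time $t$ is a pair $\Sigma\in L^p(J;\R^2)$, for some $p>1$, that satisfies $|Q|\le\bar\mu P$ and \eqref{sign} on $J$, with $g_\tau$ in place of $g$ in \eqref{rep}.

\begin{lemma}\label{l:eq}
Every equilibrium has the following properties.
\begin{enumerate}
\item The gap $w$ is convex, so that $\{w=0\}$ is an interval $[a,b]$ or is empty.
\item There are $p_0>1$ and $C$, independent of $\tau$ and $t$, such that $\|P\|_{L^{p_0}}\le C$ and $w\ge g_\tau-C$. In particular $w>0$ at the ends of $J$.
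\item If $Q=\gamma P$ with $\gamma$ H\"older continuous, then $P$ and $Q$ are H\"older continuous on $\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On $\{w>0\}$ we have $P=Q=0$, whence $w''\ge\sP\,[\frac1{16\pi\ell^2}-C(1+\bar\mu)]\ge0$. Thus $w$ cannot vanish at both ends of a component of this set, and the claim follows.

(2) We may assume $P\neq0$. Lemma~\ref{l:edge} gives $\sP\le C$, and then $w\ge g_\tau-C$ since $\cL P\ge0$. Put $\mathfrak g:=g_\tau+A_\rn$ and $x_0=\pm\ell$. There is $M$, independent of $\tau$, with $\mathfrak g'\sgn(x-x_0)\ge-M$ on $J$. We claim that
\[
(\cL P)'\sgn(x-x_0)\le\lambda P+M\quad\text{a.e.\ in }\R.
\]
Indeed, let $x>x_0$. If $x>b$, then $(\cL P)'\le0$. Otherwise $w'\le0$, and $(\cL P)'=w'-\beta Q-\mathfrak g'$. The case $x<x_0$ is symmetric.

Let $\sigma:=\frac12-\frac1\pi\arctan\lambda$. By the claim, the argument of $(-iF_P'+M/\lambda)(-i(z-x_0))^\sigma$ is bounded in modulus by $\frac\pi2(1-\sigma)$ on $\R$, hence in the upper half-plane. By Smirnov's theorem this function is bounded in $L^{p_0}(J)$ for $p_0<1/(1-\sigma)$. The two choices of $x_0$ together give the bound on $P$.

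(3) On $(a,b)$ we have $F_P'=(i-\beta\gamma)P-\mathfrak g'$. Let $\theta:=\arg(i-\beta\gamma)\in(0,\pi)$ and $X(z):=\exp\big(\frac1\pi\int_a^b\frac{\theta(s)}{s-z}\dd s\big)$. Near $b$, $X$ is the product of $(z-b)^{\theta(b)/\pi}$ and a nonvanishing H\"older function \cite{Mus2}. Hence the imaginary part of $(F_P'+\mathfrak g'(b))/X$ is H\"older continuous on $\R$ near $b$. Subtract its local Cauchy integral, which is H\"older continuous by the Plemelj--Privalov theorem. The difference extends by reflection to a punctured disc around $b$ and is $O(|y|^{-2})$, so it has at most a pole. For $x>b$ we have $-\mathfrak g'\le(\cL P)'\le0$, so the difference is $O((x-b)^{-\theta(b)/\pi})$ and there is no pole. Thus $F_P'$ is H\"older continuous near $b$. The point $a$ is symmetric, and at interior points the same argument works without the puncture.
\end{proof}

Starting from $(P^0,Q^0,\gamma^0)$, we look for equilibria $\Sigma^j$ at the times $j\tau$ such that
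\begin{equation}\label{scheme}
Q^j=\gamma^jP^j,\qquad \gamma^j=\Gamma(v^j):=\operatorname{proj}_{[-\mu_\tau,\mu_\tau]}\Big(\gamma^{j-1}-\frac{2\bar\mu}{\tau^2}(v^j-v^{j-1})\Big).
\end{equation}
This is Coulomb's law with an elastic presliding distance of order $\tau^2$. The next proof uses penalization and a tangential derivative estimate, in the manner of \cite{EJ}.

\begin{proposition}
The scheme \eqref{scheme} has a solution, and all the $\Sigma^j$ are H\"older continuous on $\R$.
\end{proposition}
\begin{proof}
Let $\Gamma_\sigma(v)$ be a mollification of $\Gamma(v)$. The map $\Sigma\mapsto\delta^{-1}w^-\,(1,\Gamma_\sigma(v))$ is continuous and compact on $C(J;\R^2)$. A fixed point of any fraction of this map has $|Q|\le\bar\mu P$, and $w\le0$ on the support of $P$. As above, $\sP\le C$ and $w\ge g_\tau-C$. Schaefer's theorem therefore provides a fixed point, with $P\in H^1_0(J)$. Since $P'w'\le0$, the $H^{1/2}$-seminorm of $P$ satisfies
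\[
[P]_{1/2}^2=\int P'(\cL P)'\le\frac\beta2\int\Gamma_\sigma(v)'P^2+\int\mathfrak g''P\le C_{\sigma,\tau}(1+\|P\|_{L^2}^2).
\]
As $\|P\|_{L^2}^2\le C\,\sP\,[P]_{1/2}$, we may let $\delta\downarrow0$ and obtain an equilibrium with $Q=\Gamma_\sigma(v)P$. By Lemma~\ref{l:eq}(2), $P$ is bounded in $L^{p_0}$ and $v$ in a H\"older space, uniformly in $\sigma$. We let $\sigma\downarrow0$ and apply Lemma~\ref{l:eq}(3).
\end{proof}

\section{The structure of the increments}\label{s:inc}
Consider two consecutive discrete states, labeled $0$ and $1$, with gaps $w_0,w_1$ and contact intervals $C_i=\{w_i=0\}$. In this section and in the next one, $P,Q,w,v,A,U$ denote the \emph{differences} between state $1$ and state $0$, and $D:=\|U\|+\tau^2$. We have
\begin{subequations}\label{inc}
\begin{align}
&Pw\le0,\qquad |Q|\le\bar\mu|P|\ \text{ outside }C_0\cap C_1,\label{inc1}\\
&Qv\le\bar\mu|P||v|,\label{inc2}\\
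&Q\sgn v\le\bar\mu P^-\quad\text{where }|v|>D.\label{inc3}
\end{align}
\end{subequations}
Indeed, \eqref{inc1} follows from \eqref{sign}. For \eqref{inc2}, write $Q=\gamma_1P+(\gamma_1-\gamma_0)P_0$ and note that $(\gamma_1-\gamma_0)v\le0$. For \eqref{inc3}, note that $\gamma_1=-\mu_\tau\sgn v$ where $|v|>\tau^2$.

We may assume $(P,Q)\ne0$. After a translation, the convex hull of $C_0\cup C_1$ is $[a,b]=[-d,d]$ with $0<d\le2\ell$. We set $L:=\log(1/d)$. By convexity, with $S_0:=\max\{|w(a)|,|w(b)|\}$,
\begin{equation}\label{conv}
0\le w_i\le S_0,\qquad-\frac{S_0}{x-a}\le w_i'\le\frac{S_0}{b-x}\qquad\text{on }(a,b).
\end{equation}

On $B_2^+$ we define the functions of class $C^1$
\[
N=n+ih:=F_P+A_\rn,\qquad W=w-iV:=N-i\beta(F_Q+A_\rt),\qquad\beta v:=V+kh.
\]
By \eqref{rep}, they extend $w$ and $v$ harmonically. On the real axis,
\begin{equation}\label{hb}
h=\cI P,\qquad h_x=P,\qquad-h_y=-n_x=\beta Q-w_x.
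\end{equation}
We also set $h_a:=h-h(a)=h+\sP/2$ and $h_b:=h-h(b)=h-\sP/2$. If $h_a(x)>0$, then $C_1$ has a point to the left of $x$. If $h_b(x)>0$, then $C_0$ has a point to the right of $x$. Hence, on $(a,b)$,
\begin{equation}\label{mono}
h_a>0\ \Rightarrow\ w_1'\ge0,\qquad h_b>0\ \Rightarrow\ w_0'\le0,\qquad h>|\sP|/2\ \Rightarrow\ w_x\ge0.
\end{equation}

Our main tool is the function
\[
H:=\re\int W\dd N+\frac k2h^2,\qquad\text{for which}\qquad \mathrm dH=w\dd n+\beta v\dd h,\qquad\Delta H=k|N'|^2.
\]

\begin{lemma}\label{l:H}
On the real axis, $H-\frac12w^2$ is locally constant outside $C_0\cup C_1$, and
\begin{equation}\label{Hobl}
-H_y\le\lambda|H_x|+\beta|v||w_x|.
\end{equation}
Unless $N$ is constant, $H$ has no local maximum in $B_2^+$ off the arc. In all cases, its maximum over a half-disc is attained on the arc.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{hb}. On the axis, $H_x=wn_x+\beta vP$ and $-H_y=wP-\beta vn_x$, so that
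\begin{equation}\label{alg}
-wH_y+\beta vH_x=(w^2+\beta^2v^2)P.
\end{equation}
If $H_y<0$, we multiply \eqref{alg} by $P$ and use $Pw\le0$ to get $\beta|v||P|\le|H_x|$. Since $-H_y=wP+\beta^2Qv-\beta vw_x$, \eqref{Hobl} follows from \eqref{inc2}.

Let $N$ be nonconstant. Then $H$ is subharmonic and nowhere locally constant, so a local maximum must be real. There $H_x=0$ and, by Hopf's lemma, $H_y<0$. Multiplying \eqref{alg} by $w$ gives $w=0$. It follows that $vn_x<0$ and $P=0$. As $w=0$, the point lies either in both contact intervals or in neither. In the first case $w_x=0$, so $Qv>0$ by \eqref{hb}, against \eqref{inc2}. In the second case $w_x=n_x\ne0$, so $H$ has a strict minimum along the axis, which is absurd.
\end{proof}

Let
\[
Z:=|\sT|+d^{-1/2}\|\cI\Sigma\|_{L^2(a,b)},\qquad Y:=L|\sT|+D.
\]
An integration by parts gives, for $2d\le|z|\le2$,
\begin{equation}\label{exp}
F_P=-\frac\sP\pi\log(-iz)+O\Big(\frac{dZ}{|z|}\Big),\quad F_Q=-\frac\sQ\pi\log(-iz)+O\Big(\frac{dZ}{|z|}\Big),\quad A=K(\cdot,0)\sT+O(dZ+D).
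\end{equation}
The remainders are real on the axis and extend across it, so they may be differentiated. Up to the end of the proof of Proposition~\ref{p:res}, constants depend only on $\beta$, $K$, $\Lambda$, unless indicated.

\begin{proposition}[Basic estimate]\label{p:basic}
There holds $Z+\max_{B_1^+}|w|\le CY$.
\end{proposition}
\begin{proof}
Let $r=\kappa d$, where $\kappa\ge8$ and $\kappa^2d\le1$, and let $E:=Y+Z/\kappa$. By \eqref{exp}, $|w|+|v|+r|N'|\le CE$ for $r/2\le|z|\le r$, so the oscillation of $H$ there is at most $CE^2$. Lemma~\ref{l:H} yields $|w(x)|\le CE$ for $d\le|x|\le r$, and then for $|x|\le d$ by \eqref{conv}. It also yields $\max_{B_r^+}H-H(ir/2)\le CE^2$. The Green function of $B_r^+$ with pole $ir/2$ is at least $cy/r$ on $B_{2d}^+$. Hence, by the Littlewood--Paley inequality,
\[
\int_{-2d}^{2d}|N-N(id)|^2\dd x\le C\iint_{B_{2d}^+}y|N'|^2\le CrE^2.
\]
Now $\cI P=h$ and $\beta\,\cI Q=w-n$, while $|\cI\Sigma|=|\sT|/2$ for $|x|\ge d$. We conclude that $Z^2\le C\kappa E^2\le C\kappa Y^2+CZ^2/\kappa$. A fixed large $\kappa$ gives $Z\le CY$. The bound on $w$ follows from \eqref{exp} and the maximum principle.
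\end{proof}

Next we bound $h$ pointwise. Let $\xi:=(z-b)/(z-a)$, and take the arguments of $\xi$ and $z-b$ in $[0,\pi]$. For $0<\alpha\le\frac14$, each of the functions $\phi=\pm\im\xi^{\pm\alpha}$ and $\phi=\pm\im(z-b)^{\pm\alpha}$ is nonnegative and satisfies
\begin{equation}\label{bar}
-\phi_y=\cot(\pi\alpha)\,|\phi_x|\quad\text{on }(a,b).
\end{equation}

\begin{lemma}\label{l:crude}
Let $0<\alpha\le\frac14$ with $\cot(\pi\alpha)\ge\lambda$, and let $0<r_a,r_b\le2d$. Suppose that $|h|\le S$ on the arc of $B_1^+$ and that, for $e\in\{a,b\}$,
\[
V(x)\ge-S\Big(1+\log^+\frac{r_e}{|x-e|}\Big)\quad\text{if }x\in(a,b),\ |x-e|\le d.
\]
Then, in $B_1^+$,
\[
h\le\frac{CS}\alpha\Big(1+\Big(\frac{r_a}{|z-a|}\Big)^\alpha+\Big(\frac{r_b}{|z-b|}\Big)^\alpha\Big).
\]
\end{lemma}
\begin{proof}
Take
\[
\phi:=\frac{C'S}\alpha\Big(1+\frac{(r_a/d)^\alpha\im\xi^\alpha-(r_b/d)^\alpha\im\xi^{-\alpha}}{\sin\pi\alpha}\Big),
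\]
with $C'$ so large that $\phi\ge S\ge|\sP|/2$ and $V+k\phi\ge0$ on $(a,b)$. If $h-\phi$ had a positive supremum, it would be attained on $(a,b)$. At that point $v>0$, $P=\phi_x$, and $w_x\ge0$ by \eqref{mono}. Then \eqref{hb}, \eqref{inc2} and \eqref{bar} give $-h_y\le\lambda|\phi_x|\le-\phi_y$, against Hopf's lemma.
\end{proof}

Let $\varrho(z):=\operatorname{dist}(z,\{a,b\})$. We have $|V(2id)|\le CY$ by \eqref{exp}. Hence Proposition~\ref{p:basic}, \eqref{conv} and Lemma~\ref{l:conj}(1)--(2) give the first of the estimates
\begin{equation}\label{two}
|V|\le CY\Big(1+\log\frac d\varrho\Big)\ \text{ on }(a,b),\qquad|h|\le\frac{CY}\alpha\Big(1+\Big(\frac d\varrho\Big)^\alpha\Big)\ \text{ in }B_1^+.
\end{equation}
The second follows from Lemma~\ref{l:crude}. That lemma does not use \eqref{inc3}, so it also applies with the two states exchanged.

\section{A priori estimates}\label{s:est}

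\begin{proposition}[Estimate of the resultant]\label{p:res}
If $\ell$ is small enough, then $|\sT|\le CD$.
\end{proposition}

\noindent\textbf{Outline of the proof.} We argue by contradiction.
\begin{enumerate}
\item The resultant is almost horizontal, so $w$ has a step across the contact zone.
\item The slip is large and positive, except extremely close to the edges.
\item By Lemma~\ref{l:H}, the exceptional region at the left edge cannot raise $h$.
\item A barrier with the optimal exponent then bounds $h$ up to the right edge.
\item The step in $w$ is compatible with these bounds only if $\Lambda\ge\Lambda_*$.
\end{enumerate}

\begin{proof}
If $C_0$ or $C_1$ is empty, the claim follows from Lemma~\ref{l:edge} applied to $\pm\Sigma$. Suppose then that there is a sequence of increments with $C_0,C_1\neq\emptyset$, $\ell\to0$ and $D/|\sT|\to0$. The relations of Section~\ref{s:inc} are homogeneous, so we may normalize $|\sT|=1$. We may also increase $\lambda$ to $\beta\Lambda(L+1)$, and $\bar\mu=\lambda/\beta$ with it. We define $\alpha\in(0,\frac14)$ by $\cot(\pi\alpha)=\lambda+1$, so that $\alpha$ is comparable to $1/L$.

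\smallskip\noindent\textbf{Step 1: The outer field.} We have $Z\le CL$ by Proposition~\ref{p:basic}. On the arc $|z|=\sqrt d$, \eqref{exp} gives $|w|+|v|\le CL$ and $|N'|\le|\sP|/\sqrt d+CL$. So the oscillation of $H$ there is at most $C(1+L|\sP|)$. By Lemma~\ref{l:H},
\[
w(\pm x)^2\le w(\pm\sqrt d)^2+C(1+L|\sP|)\quad\text{for }d\le x\le\sqrt d.
\]
Moreover $w(\pm\sqrt d)=\frac{L\sP}{2\pi}+O(1)$ and $w(Ld)=\frac{(L-\log L)\sP}\pi+O(1)$. Therefore
\begin{equation}\label{s1}
|\sP|\le\frac CL,\qquad|w|\le C\ \text{ in }B_1^+,\qquad\max_{B^+_{\sqrt d}}H\le H(x)+C\ \text{ for }d\le|x|\le\sqrt d.
\end{equation}
The reflection $x\mapsto-x$ changes the signs of $Q$, $v$, $\chi$ and preserves \eqref{inc}, so we may assume $\sQ\to1$. With $R:=L^2d$, \eqref{exp} gives
\begin{equation}\label{outer}
w(\pm R)=\frac{L\sP}\pi+\chi\pm\frac\beta2+o(1),
\end{equation}
as well as $V(iR)=\beta L/\pi+o(L)$. Since $|W'|\le C/y$, we get $V(e+id)\ge3c_1L$ for $e\in\{a,b\}$ and some $c_1>0$.

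\smallskip\noindent\textbf{Step 2: A lower bound for $V$.} Fix $\delta>0$. Let $b_1:=\max C_1$, and let $x_b$ be the last point of $[b_1,b+d]$ at which $w\le\delta$. Let $a_0:=\min C_0$, and let $x_a$ be the first point of $[a-d,a_0]$ at which $w\ge-\delta$. The radii
\[
r_b:=\max\{x_b-b,\,b-b_1\},\qquad r_a:=\max\{a-x_a,\,a_0-a\}
\]
belong to $(0,2d]$. For $r_b<s\le d$ we have $w(b+s)\ge0$ and, by convexity, $w(b-s)\le w_1(b-s)\le Cs/d$. Likewise, $w(a-s)\le0$ and $w(a+s)\ge-Cs/d$ for $r_a<s\le d$. By \eqref{conv} and Lemma~\ref{l:conj}, for $e\in\{a,b\}$,
\begin{equation}\label{Vlow}
V(z)\ge2c_1L-C\log^+\frac{r_e}{|z-e|}\quad\text{if }|z-e|\le d\text{ and }z\in(a,b)\cup(e+i\R_+).
\end{equation}
Lemma~\ref{l:crude} now applies with $S=C$ and gives
\begin{equation}\label{hup}
h\le CL\big(1+(r_a/|z-a|)^\alpha+(r_b/|z-b|)^\alpha\big).
\end{equation}

\smallskip\noindent\textbf{Step 3: The left edge.} In this step we move the origin to $a$. We choose $c_2>0$ such that the right-hand side of \eqref{Vlow} is at least $c_1L$ on the half-annulus $r_ae^{-3c_2L}\le|z|\le d$. On this set we consider
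\[
f:=h_a-\phi_0,\qquad\phi_0:=C_0L\,(|z|/d)^{1/4}\sin\tfrac14(\pi-\arg z),\qquad q(s):=\max_{|z|=s}f.
\]
Both $h_a$ and $\phi_0$ vanish on the negative axis. By \eqref{hup}, we may therefore fix $C_0$ so that $f\le0$ for $|z|=d$. On the positive axis $\partial_x\phi_0=-\partial_y\phi_0\ge cL/d$. If $f>0$ there, then $v>D$, and $w_x\ge-C/d$ by \eqref{conv} and \eqref{mono}. Hence \eqref{inc3} and \eqref{hb} give
\[
-f_y<\lambda|f_x|\quad\text{at the real points where }f>0.
\]
Thus $0\le q(s)$, $f\le q(s)$ for $s\le|z|\le d$, and $q$ is nonincreasing.

Let $E(s):=q(s/4)-f(is)$, where $4r_ae^{-3c_2L}\le s\le d/4$. The harmonic function $q(s/4)-f$ is nonnegative for $|z|\ge s/4$ and equals $q(s/4)$ on the negative axis. So it is at least $cq(s/4)$ on $\{|z|=s,\ x\le0\}$. We apply Harnack's inequality and Lemma~\ref{l:growth}, with $M=c\min\{E(s),\lambda q(s/4)\}$, and obtain
\begin{equation}\label{drop}
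E(s)\ge cq(s/4),\qquad q(s/4)-q(s)\ge c\min\{E(s)/L,\ q(s/4)\}.
\end{equation}
We claim that, with $s_*:=r_ae^{-c_2L}$,
\begin{equation}\label{left}
q(s_*)\le L^{-2},\qquad\text{whence}\qquad q(s)\le CL^{-2}(s_*/s)^{c/L}\ \text{ for }s_*\le s\le d/4.
\end{equation}
Suppose instead that $q(s_*)>L^{-2}$.

\emph{(a) A range of scales on which $q$ is almost constant.} On $[s_*e^{-c_2L},s_*]$ we have $L^{-2}<q\le CL$ by \eqref{hup}. At these scales $\phi_0$ and its conjugate are $O(e^{-cL})$. Let $j_*:=\lfloor\sqrt L\rfloor$. By the pigeonhole principle, this interval contains radii $\rho_j=4^j\rho_0$, $0\le j\le j_*$, with
\[
q(\rho_{j_*})\ge\big(1-CL^{-1/2}\log L\big)\,\bar q,\qquad\bar q:=q(\rho_0).
\]
For $E_j:=E(\rho_j)$, \eqref{drop} then gives
\begin{equation}\label{sumE}
q(\rho_{j-1})-q(\rho_j)\ge c\bar q/L,\qquad\sum_{j=1}^{j_*}E_j\le C\bar q\sqrt L\log L.
\end{equation}
Both $C_0$ and $C_1$ meet $[0,\rho_1]$. Otherwise $h$ would be monotone there, and its maximum over $B_{\rho_1}^+$ would be attained on the arc, against \eqref{sumE} for $j=1$. By \eqref{conv}, it follows that $|w_x|\le C/d$ on $[\rho_1,d]$.

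\emph{(b) Comparison of $H$ with $h$.} Let $1\le j<j_*$. The positive harmonic function $q(\rho_{j-1})-f$ equals $E_j$ at $i\rho_j$, and equals a constant not exceeding $CE_j$ on the negative axis. By reflection, $|N'|\le CE_j/\rho_j$ on $G_j:=\{\rho_j/2\le|z|\le4\rho_j,\ x\le0\}$. By Smirnov's theorem and the nontangential maximal theorem, there is $\sigma_j\in[\rho_j,2\rho_j]$ such that $|N-N(i\rho_j)|\le CE_j$ on the arc $|z|=\sigma_j$. For $z,z'$ on this arc or in $G_j$ we deduce that
\begin{equation}\label{Hh}
H(z)-H(z')=V(i\rho_j)\big(h(z)-h(z')\big)+\frac k2\big(h(z)^2-h(z')^2\big)+O(E_j).
\end{equation}
Indeed, since $|w|\le C$, it suffices to bound $\int(W-W(i\rho_j))\dd N$ along circular arcs and along the imaginary axis. For $x\le0$ we use Lemma~\ref{l:conj}(1), which gives $|W-W(i\rho_j)|\le C\log(8\rho_j/y)$. For $x\ge0$ we integrate by parts and use Lemma~\ref{l:conj}(2), which gives $\int|W'|\le C$.

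Let $z_j$ maximize $h$ on the arc $|z|=\sigma_j$, so that $h_a(z_j)\ge q(\sigma_j)\ge\bar q/2$. Since $E_j=o(L\bar q)$, \eqref{Hh} yields
\begin{equation}\label{gapH}
H(z_j)-H(x)\ge cL\bar q\quad\text{for }-2\rho_j\le x\le-\rho_j/2.
\end{equation}
By \eqref{s1}, this forces $\bar q\le C/L$, and hence $E_j\le1$. There are two consequences. First, with the nondecreasing function $m(s):=\max_{B_s^+}H=\max_{|z|=s}H$, \eqref{Hh} gives
\begin{equation}\label{loss}
m(\rho_j)\le m(\sigma_j)\le H(z_j)+CE_j.
\end{equation}
Second, $|w_x|\le C/|x|$ on both half-axes for $\rho_1\le|x|\le\rho_{j_*}$. By Lemma~\ref{l:conj} and \eqref{Vlow},
\begin{equation}\label{vpos}
v(z)>0\quad\text{if }\rho_2\le|z|\le\rho_{j_*-1}\text{ and }h_a(z)\ge0.
\end{equation}

\emph{(c) Growth of $m$.} For $2\le j<j_*$, the function $m(\rho_{j+1})-H$ is nonnegative and superharmonic in $B^+_{\rho_{j+1}}$. By \eqref{gapH}, it is at least $cL\bar q$ on $[i\rho_j/2,2i\rho_j]$ and on $\{|z|=\rho_j,\ x\le0\}$. By \eqref{two} and (a), we have $|v||w_x|=O(e^{-cL})/\rho_j$ on $[\rho_j/2,2\rho_j]$. So \eqref{Hobl} allows us to apply Lemma~\ref{l:growth}, and
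\begin{equation}\label{gain}
m(\rho_{j+1})-m(\rho_j)\ge c\bar q.
\end{equation}

\emph{(d) The maximum of $H$ on a superlevel set of $h$.} By \eqref{sumE}, there is $j\in[j_*/2,j_*-3]$ with $E_j\le C\bar q\log L$. Again by \eqref{sumE}, and by Sard's theorem, there is a regular value $\eta$ of $h_a|_\R$ with $\max_{|z|=\rho_{j+2}}h_a<\eta<h_a(z_j)$. Let $z^*$ maximize $H$ on $B^+_{\rho_{j+2}}\cap\{h_a\ge\eta\}$. By Lemma~\ref{l:H}, $h_a(z^*)=\eta$.

We assert that $v(z^*)\le0$. If $z^*$ is not real, we follow a curve from $z^*$ along which $n$ is constant and $h$ increases, and use $\mathrm dH=\beta v\dd h$. If $z^*$ is real, then $P(z^*)\neq0$. The level line of $h$ enters the half-plane with $\mathrm dn$ of the sign of $-P$. Maximality gives $wP\ge0$, so $w=0$ by \eqref{inc1}. Moving along the axis in the direction $\sgn P$ now gives $v\le0$.

By \eqref{vpos}, $|z^*|<\rho_2$, and so $H(z_j)\le m(\rho_2)$. Together with \eqref{loss} and \eqref{gain}, this gives $c\bar q\sqrt L\le C\bar q\log L$, which is false for large $L$. This proves \eqref{left}.

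\smallskip\noindent\textbf{Step 4: The optimal barrier.} We return to $[a,b]=[-d,d]$. Let $s_0:=dL^{-4}$, $\kappa:=\sP^-+2L^{-2}$, and
\[
\phi_1:=\frac\kappa{\sin\pi\alpha}\im\Big(\frac{z-b}{s_0}\Big)^\alpha,\qquad\phi_2:=-\sqrt2\,L^{-2}\im\Big(\frac{z-b}{r_b}\Big)^{-1/4}.
\]
We compare $h_b$ with $\phi_1+\phi_2$ in $B^+_{\sqrt d}\setminus B^+_{s_*}(a)$. We have $h_b\le\phi_1$ on the outer arc by \eqref{exp} and on the inner arc by \eqref{left}. The same holds on the axis outside $(a,b)$, where $h_b$ equals $0$ or $-\sP$.

Suppose that $h_b-\phi_1-\phi_2$ has a positive maximum, necessarily at some $x=b-s\in(a+s_*,b)$. There $\beta v\ge V+k\phi_2-1\ge cL$ by \eqref{Vlow}. Since $\partial_x\phi_2>0$, we get from \eqref{inc3} that $\beta Q\le\lambda P^-\le\lambda|\partial_x\phi_1|$. On the other hand, $\beta Q-w_x=-h_y\ge(\lambda+1)|\partial_x\phi_1|$ by \eqref{bar}. Hence $-w_x\ge|\partial_x\phi_1|$. If $s\ge s_0$, then $h>|\sP|/2$, and this contradicts \eqref{mono}. If $s<s_0$, then $|\partial_x\phi_1|\ge\kappa\alpha/s_0\ge cL/d$, whereas $-w_x\le C/d$ by \eqref{conv} and \eqref{mono}. We have shown that
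\begin{equation}\label{sharp}
h_b(b-s)\le\kappa\,(s/s_0)^\alpha+L^{-2}(r_b/s)^{1/4}\quad\text{for }s>0,\ b-s\notin(a,a+s_*).
\end{equation}

\smallskip\noindent\textbf{Step 5: Conclusion.} For $x>b$ we have $w_x=\frac1\pi\int_0^\infty\frac{h_b(b-s)}{(x-b+s)^2}\dd s+O(1)$. We claim that
\begin{equation}\label{edge}
w(R)\le\delta+\beta\int\psi Q+\int_0^\infty h_b^+(b-s)\Big[\frac1\pi\Big(\frac1{s+r_b}-\frac1{s+R}\Big)+\frac{C_\delta\,r_b}{(s+r_b)^2}\Big]\dd s+o(1),
\end{equation}
where $\psi$ is chosen as follows. If $r_b=x_b-b$, we take $\psi=0$ and integrate $w_x$ from $x_b$ to $R$.

Otherwise $r_b=b-b_1$. We take $\psi(x)=\Psi((x-b_1)/r_b)$, where $\Psi$ is smooth, vanishes outside $[\eps,3]$, equals $1$ on $[2\eps,2]$, and is monotone on the two remaining intervals. By convexity of $w_1$, we can fix $\eps=\eps(\delta)<\frac14$ so that $w\le\delta$ on $[b_1,b_1+2\eps r_b]$. Hence $w\le\delta+\int\psi w_x$ at some point of $[b+r_b,b+2r_b]$. Moreover
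\[
\int\psi w_x=\beta\int\psi Q-\int h_b\,(-\partial_x^2)^{1/2}\psi+o(1).
\]
Here $h_b\ge0$ on the support of $\psi$, because $P\le0$ to the right of $b_1$. The function $(-\partial_x^2)^{1/2}\psi$ is nonpositive off that support, and its modulus at $b-s$ is at most $C_\delta r_b(s+r_b)^{-2}$. Integrating $w_x$ up to $R$ proves \eqref{edge}.

By \eqref{inc1} and \eqref{sharp},
\[
\beta\int\psi Q\le\lambda\kappa\,(r_b/s_0)^\alpha+o(1).
\]
In the last integral of \eqref{edge}, the interval $(a,a+s_*)$ contributes $o(1)$ by \eqref{hup}. The rest is bounded through \eqref{sharp} by
\[
\frac\kappa{\sin\pi\alpha}\big((R/s_0)^\alpha-(r_b/s_0)^\alpha\big)+o(1).
\]
Since $\lambda\le1/\sin\pi\alpha\le\lambda+2$ and $(R/s_0)^\alpha\to1$, we obtain
\begin{equation}\label{wR}
w(R)\le\delta+\lambda\sP^-+o(1).
\end{equation}

The symmetric argument gives \eqref{edge} for $-w(-R)$, with $h_a(a+s)$ and $r_a$ in place of $h_b(b-s)$ and $r_b$. This time both integrals are bounded above by $o(1)$. Indeed, $P\ge0$ on $[a,a_0]$. By \eqref{Vlow} and \eqref{inc3}, $Q\le0$ on the part of the support of $\psi$ to the right of $a+s_*$. By \eqref{inc1} and \eqref{left}, the remaining part contributes at most $\lambda h_a(a+s_*)=o(1)$. In the last integral, the weight is at most $C_\delta\min\{r_a^{-1},s^{-1},Rs^{-2}\}$. We use \eqref{hup} for $s\le s_*$, the bound $h_a\le q+\phi_0$ with \eqref{left} for $s_*\le s\le dL^{-8}$, and \eqref{sharp} with $h_a=h_b+\sP$ for larger $s$. These ranges contribute $O(e^{-cL})$, $O(L^{-1})$ and $O(L^{-1}\log L)$, respectively. Thus
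\begin{equation}\label{wL}
w(-R)\ge-\delta-o(1).
\end{equation}

Along a subsequence, $L\sP\to\omega$. As $\delta$ is arbitrary, \eqref{outer}, \eqref{wR} and \eqref{wL} yield
\[
\frac\omega\pi+\chi+\frac\beta2\le\beta\Lambda\,\omega^-,\qquad\frac\omega\pi+\chi-\frac\beta2\ge0.
\]
Subtracting, we find $\omega\le-1/\Lambda$. Then $\chi-\frac\beta2\ge\frac1{\pi\Lambda}$, which contradicts $\Lambda<\Lambda_*$.
\end{proof}

From now on, constants may depend on $\ell$, but not on $\tau$. The weight in the next proof is classical for oblique boundary conditions; its real part appears in \cite{BCMR} as the stationary density of an obliquely reflected Brownian motion.

\begin{proposition}[Estimates of the increments]\label{p:rate}
For every $1<q<\infty$,
\begin{equation}\label{Lq}
\|(w,v)\|_{L^q(J)}+\|\cI\Sigma\|_{L^q(J)}\le C_qD.
\end{equation}
Moreover, there is $\sigma>0$ such that, whenever $[x_0-3r,x_0+3r]\subset C_0\cap C_1$,
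\begin{equation}\label{Hs}
\|v\|_{H^\sigma(x_0-r,x_0+r)}\le C_rD.
\end{equation}
\end{proposition}
\begin{proof}
By Proposition~\ref{p:res}, $Y\le CLD$, so that $Yd^{1/q}\le C_qD$. Thus \eqref{two}, with $\alpha<1/q$, bounds $\cI P$ in $L^q(J)$. The function $\cL P+\frac\sP\pi\log|x|$ is, up to sign, the Hilbert transform of $\cI P-\frac\sP2\sgn$, so $\cL P$ is bounded by M.~Riesz's theorem. Proposition~\ref{p:basic} then bounds $\beta\,\cI Q=w-n$ in $L^q(a,b)$, while $|\cI Q|=|\sQ|/2$ elsewhere. The same argument bounds $\cL Q$, and \eqref{Lq} follows from \eqref{rep}.

For \eqref{Hs}, put $\zeta:=w-i\beta v$, so that $\bar\partial\zeta=\frac k2\overline{N'}$. Here $d\ge3r$, and $w=0$ on the given interval. By \eqref{two} and reflection, $|\zeta|+|W'|\le C_rD$ in $B_{2r}^+(x_0)$. Let $\theta:=\frac2\pi\arctan\lambda<1$. Let $G$ be holomorphic in the upper half-plane, with $|G(i)|=1$ and with $\arg G$ equal to the Poisson integral of $-\frac{\pi\theta}2\sgn(Pv)$. Since $G^{\pm1/\theta}$ have nonnegative real part, $G$ is locally in the Hardy space $H^1$, and $|G|^{\pm1}\le Cy^{-\theta}$ in $B_1^+$. On the interval we have $-iN'\zeta=\beta(\beta Qv-iPv)$, whence $\re(-iGN'\zeta)\le0$ by \eqref{inc2}. For a cut-off function $\eta$ supported in $|z-x_0|<2r$, Stokes' formula gives
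\[
0\ge\re\int_\R-i\eta^2GN'\zeta\dd x=k\iint\eta^2|N'|^2\re G+2\re\iint GN'\zeta\,\bar\partial(\eta^2).
\]
As $\re G\ge c|G|$, we infer that
\[
\iint\eta^2y^\theta|N'|^2\le C\iint\eta^2|G||N'|^2\le C\iint|G||\zeta|^2|\nabla\eta|^2\le C_rD^2.
\]
The trace theorem for weighted Sobolev spaces bounds $h$ in $H^\sigma$ with $\sigma=(1-\theta)/2$. Since $\beta v=V+kh$, this concludes the proof.
\end{proof}

\section{Existence of solutions below the threshold}\label{s:ex}
We now return to the notation of Section~\ref{s:setup}.

\begin{theorem}\label{t:ex}
For every $0<\Lambda<\Lambda_*$ there is $\ell_0=\ell_0(\beta,K,\Lambda)>0$ with the following property. If $\ell\le\ell_0$, $0\le\mu\le\Lambda\log(1/\ell)$, and the data satisfy \eqref{data}, then \eqref{model} has an absolutely continuous solution. Moreover, for all $q<\infty$ and $s<t$,
\begin{equation}\label{lip}
\|(w,v)(t)-(w,v)(s)\|_{L^q(I)}\le C_q\int_s^t\|\dot U\|\dd r.
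\end{equation}
\end{theorem}
\begin{proof}
\textbf{Step 1: Compactness.} For $(j-1)\tau<t\le j\tau$, let $\Sigma_\tau(t):=\Sigma^j$ and $\xi_\tau(t):=(v^j-v^{j-1})/\tau$. At each step $D\le2\tau$. By Lemma~\ref{l:eq}(2), \eqref{Lq} and the Arzel\`a--Ascoli theorem, there are a subsequence and a weakly continuous map $\Sigma$ such that, for every $t>0$, both $\Sigma^j$ and $\Sigma^{j-1}$ converge weakly to $\Sigma(t)$ in $L^{p_0}(J)$. The bound $w\ge g_\tau-C$ shows that $\Sigma(t)$ is supported in $I$. Since $\cG\Sigma_\tau(t)\to\cG\Sigma(t)$ uniformly, conditions \eqref{sign} and $|Q|\le\mu P$ pass to the limit. Summing \eqref{Lq} over the steps gives \eqref{lip}. Finally, $\xi_\tau$ is bounded in $L^\infty(0,T;L^q(I))$ and converges weakly$^*$ to $\dot v$.

\smallskip\noindent\textbf{Step 2: Coulomb's law.} Fix $t$. The functions $f_\tau:=Q_\tau+\mu_\tau P_\tau\ge0$ converge weakly in $L^{p_0}(I)$ to $f:=Q+\mu P$. By \eqref{scheme}, $f_\tau=0$ where $\xi_\tau>\tau$, so that $\int_If_\tau\xi_\tau^+\to0$.

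Let $I'$ be a compact interval in the interior of the convex hull of the support of $P(t)$. For small $\tau$, a fixed neighborhood of $I'$ is contained in the contact intervals of both $\Sigma^j$ and $\Sigma^{j-1}$. By Proposition~\ref{p:rate}, $\xi_\tau(t)$ is precompact in $L^{p_0'}(I')$, and therefore $\int_{I'}f\xi_\tau^+\to0$. Such intervals exhaust $\{f>0\}$ up to a null set, so $\int_If\xi_\tau^+\to0$.

We integrate in time. By dominated convergence and convexity, $(Q+\mu P)\dot v^+=0$ a.e. In the same way $(\mu P-Q)\dot v^-=0$ a.e. The sum of these identities is the equality in \eqref{coul}. All the properties obtained persist when we go back to the original time variable.
\end{proof}

\begin{corollary}[The Hertz problem]\label{c:hertz}
Let contact be allowed on $[-1,1]$, with $g\in C^{1,1}([-1,1])$, $g(0)=g'(0)=0$ and $g''\ge\kappa>0$. For every $0\le\mu\in L^\infty(-1,1)$ there is $\eps>0$ such that \eqref{model} has an absolutely continuous solution with $\Sigma(0)=0$, for every $U\in W^{1,1}(0,T;\cA^2)$ with $U(0)=0$ and $\sup_t\|U(t)\|\le\eps$.
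\end{corollary}
\begin{proof}
Fix $\Lambda<\Lambda_*$ and $\ell\le\ell_0$ with $\mu\le\bar\mu=\Lambda\log(1/\ell)$. For small $\eps$, conditions \eqref{data} hold on $I$. The solution from Theorem~\ref{t:ex} has $(1+\bar\mu)\sP\le C\eps$ by Lemma~\ref{l:edge}. Hence $w\ge\kappa\ell^2/2-C\eps>0$ for $\ell\le|x|\le1$, if $\eps$ is small enough.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{t:ex} uses only the representation \eqref{rep}. It thus covers the half-plane model of contact mechanics, in which $K=0$ and $\Lambda_*=+\infty$. After scaling, any convex indenter of class $C^{1,1}$, possibly with sharp ends, may be given an arbitrary absolutely continuous rigid motion, at any bounded friction. The only requirement is that the reference length in the logarithm be large in terms of $\|\mu\|_\infty$ and of the width of the indenter.
\end{remark}

\section{Nonexistence above the threshold}\label{s:non}
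Above the threshold we shall construct a \emph{wedged} state in the sense of \cite{BH}, that is, a state in which friction holds the body against an obstacle that it would not otherwise touch. We then withdraw the obstacle.

\begin{theorem}\label{t:non}
Let $\Lambda>\Lambda_*$. For all sufficiently small $\ell$ and all bounded $\mu\ge\Lambda\log(1/\ell)$, there are $T>0$ and data satisfying \eqref{data}, with $g$ analytic and strictly convex and with $U(t)=(t,0)$, for which \eqref{model} has no absolutely continuous solution.
\end{theorem}
\begin{proof}
\textbf{Step 1: A wedged state.} Let $\gamma^0:=-\Lambda\log(1/\ell)\sgn\chi$, and define $\theta\in(0,1)$ by $\cot\pi\theta=\beta\gamma^0$. Let $b=-a=\ell/2$ and $x_*:=\theta a+(1-\theta)b$. We take
\[
P^0:=\sin(\pi\theta)\,(x-a)^\theta(b-x)^{1-\theta}\,1_{[a,b]},\qquad Q^0:=\gamma^0P^0.
\]
Then $F_{P^0}'=(z-a)^\theta(z-b)^{1-\theta}-(z-x_*)$, because both sides vanish at infinity and have the same imaginary part on $\R$. So the derivative of $\cL P^0+\beta\,\cI Q^0+\frac12(x-x_*)^2$ is negative for $x<a$, zero on $[a,b]$, and positive for $x>b$. Let $w^0\ge0$ be this function minus its minimum, and set $g:=w^0-\cG_\rn\Sigma^0$. Then $g$ is analytic, $g''=1+O(\ell^2\log(1/\ell))$, and \eqref{data} holds.

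Since $P^0\le C\sP^0/\ell$ uniformly in $\theta$, we have on $I$
\[
\cG_\rn\Sigma^0\le\sP^0\Big[\Big(\frac1\pi-\Lambda\Big(|\chi|-\frac\beta2\Big)\Big)\log\frac1\ell+C\Big]<0
\]
for small $\ell$. Hence $g_*:=\min_Ig>0$.

\smallskip\noindent\textbf{Step 2: Withdrawal.} Along a solution we have $\cL P\ge0$ and $|Q|\le\mu P$, so that
\[
0=\int_IPw\dd x\ge(g_*+t)\,\sP-C_\mu\sP^2,
\]
with $C_\mu$ independent of $t$. Thus, at each time, either $\sP=0$ or $\sP\ge(g_*+t)/C_\mu$. As $\sP$ is continuous and $\sP(0)>0$, the second alternative always holds. Lemma~\ref{l:energy} then gives
\[
0\le\cE(T)\le\cE(0)-\int_0^T\sP\dd t\le\cE(0)-\frac{T^2}{2C_\mu},
\]
which is impossible for large $T$.
\end{proof}

\begin{remark}
Step 2 uses only the contact conditions, the continuity of $\sP$ and the energy inequality. It therefore also excludes variational solutions in $W^{1,1}(0,T;H^1(\Omega;\R^2))$.
\end{remark}

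\appendix
\section{Two lemmas on harmonic functions}

\begin{lemma}\label{l:conj}
Let $W=w-iV$ be continuous on $B_1^+$ and holomorphic inside, with $|w|\le S$. Let $|x|\le\frac14$ and $0<y\le\rho\le\frac14$.
\begin{enumerate}
\item There holds $|W'(x+iy)|\le CS/y$.
\item If $|w_x|\le S/\rho$ on $[x-\rho,x+\rho]$, then $|W'(x+iy)|\le C\frac S\rho\log\frac{2\rho}y$.
\item If $w(x+s)-w(x-s)\ge-Ss/\rho$ for $y<s\le\rho$, then $V(x+iy)\ge V(x+i\rho)-CS$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Schwarz formula and reflection,
\[
W'(x+iy)=\frac1{\pi i}\int_{-1/2}^{1/2}\frac{w(x+s)-w(x)}{(s-iy)^2}\dd s+O(S).
\]
This gives (1) and (2). For (3), we take real parts at the heights $t\in[y,\rho]$:
\[
-V_y(x+it)=\frac2\pi\int_0^{1/2}\frac{st\,(w(x+s)-w(x-s))}{(s^2+t^2)^2}\dd s+O(S)\ge-\frac{CS}\rho-\frac{CSy^2}{t^3}.
\]
It remains to integrate in $t$.
\end{proof}

\begin{lemma}\label{l:growth}
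There is an absolute constant $c_*>0$ with the following property. Let $\lambda\ge1$, and let $u\ge0$ be superharmonic and of class $C^1$ on $\{s/4\le|z|\le4s,\ y\ge0\}$, with $u\ge M$ on $[is/2,2is]$. Suppose that $u_y\le\lambda|u_x|+c_*M/s$ at the points of $[s/2,3s/2]$ where $u<M/\lambda$. Then $u\ge c_*M/\lambda$ on $\{|z|=s,\ x\ge0\}$.
\end{lemma}
\begin{proof}
We may take $s=M=1$. By the minimum principle, there is an absolute $c\in(0,1)$ such that $u\ge cy$ on $B^+_{1/2}(1)$ and on $\{|z|=1,\ x\ge0\}$. The harmonic function
\[
\psi:=\frac c2\Big(y+\frac1{2\lambda}\re\Big(\frac14-(z-1)^2\Big)\Big)
\]
is at most $cy$ on the arc of $B^+_{1/2}(1)$. At a negative minimum of $u-\psi$ on the diameter we would have $u<1/\lambda$, $u_y\ge c/2$ and $\lambda|u_x|\le c/4$. This is excluded if $c_*<c/4$. Hence $u\ge\psi$ in $B^+_{1/2}(1)$, and the claim follows.
\end{proof}

\begin{thebibliography}{99}
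\bibitem{And} L.-E. Andersson, Existence results for quasistatic contact problems with Coulomb friction, \emph{Appl. Math. Optim.} 42 (2000), 169--202.
\bibitem{BI0} P. Ballard, F. Iurlano, Homogenization of friction in a 2D linearly elastic contact problem, arXiv:2110.12762.
\bibitem{BI1} P. Ballard, F. Iurlano, Existence results for the time-incremental elastic contact problem with Coulomb friction in 2D, arXiv:2303.16298.
\bibitem{BI2} P. Ballard, F. Iurlano, Transition from continuous to jumping solutions in 2D quasi-static elastic contact problems with Coulomb friction: the mathematics underlying the onset of brake squeal, arXiv:2508.04863.
\bibitem{BJ} P. Ballard, J. Jaru\v sek, Indentation of an elastic half-space by a rigid flat punch as a model problem for analysing contact problems with Coulomb friction, \emph{J. Elasticity} 103 (2011), 15--52.
\bibitem{BH} J.R. Barber, P. Hild, On wedged configurations with Coulomb friction, in \emph{Analysis and Simulation of Contact Problems}, Springer, 2006.
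\bibitem{BCMR} K. Burdzy, Z.-Q. Chen, D. Marshall, K. Ramanan, Obliquely reflected Brownian motion in nonsmooth planar domains, \emph{Ann. Probab.} 45 (2017), 2971--3037.
\bibitem{CR} V. Crismale, R. Rossi, Balanced Viscosity solutions to a rate-independent coupled elasto-plastic damage system, \emph{SIAM J. Math. Anal.} 53 (2021).
\bibitem{DL} G. Duvaut, J.-L. Lions, \emph{Les in\'equations en m\'ecanique et en physique}, Dunod, 1972.
\bibitem{EJ} C. Eck, J. Jaru\v sek, Existence results for the static contact problem with Coulomb friction, \emph{Math. Models Methods Appl. Sci.} 8 (1998), 445--468.
\bibitem{Gar} J.B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.
\bibitem{Joh} K.L. Johnson, \emph{Contact Mechanics}, Cambridge University Press, 1985.
\bibitem{Kla} A. Klarbring, Examples of non-uniqueness and non-existence of solutions to quasistatic contact problems with friction, \emph{Ing.-Arch.} 60 (1990), 529--541.
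\bibitem{Mus1} N.I. Muskhelishvili, \emph{Some Basic Problems of the Mathematical Theory of Elasticity}, Noordhoff, 1953.
\bibitem{Mus2} N.I. Muskhelishvili, \emph{Singular Integral Equations}, Noordhoff, 1953.
\bibitem{NJH} J. Ne\v cas, J. Jaru\v sek, J. Haslinger, On the solution of the variational inequality to the Signorini problem with small friction, \emph{Boll. Un. Mat. Ital. B} 17 (1980), 796--811.
\bibitem{RC} R. Rocca, M. Cocu, Existence and approximation of a solution to quasistatic Signorini problem with local friction, \emph{Internat. J. Engrg. Sci.} 39 (2001).
\end{thebibliography}
\end{document}
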